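# A Short Proof of the Genie-Aided Upper Bound on the Reliability Function of the DMC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Somekh-Baruch's upper bound on the reliability function of a discrete memoryless channel with an additive decoding metric. The proof has three ingredients: (i) the second-derivative test, which finds a suitable pair of codewords in any long list, (ii) a greedy change of a few output symbols, which turns that pair into a decoding error, and (iii) double counting. It uses neither Ramsey's theorem, nor Komlós's lemma, nor Lagrange duality. It also gives explicit remainder terms, and it needs only that the zero-error capacity under the metric be zero, rather than that the channel and the metric be balanced. In particular, the expurgated bound is tight at rate zero for all such channels and metrics.

## I. Introduction

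Below capacity, the error probability of the best codes for a discrete memoryless channel (DMC) decays exponentially in the block length. The best exponent, as a function of the rate, is called the reliability function. It is known above the critical rate and, when the zero-error capacity vanishes, in the limit of zero rate [2], [3]. In between, the classical upper bounds are the sphere-packing and straight-line bounds [2], and Blahut's bound [4] as corrected by Bondaschi and Dalai [5].

Somekh-Baruch [1] derived a single upper bound that is at least as tight as all three and also covers mismatched decoding. Her proof builds on her genie-receiver method [6], in which an auxiliary sequence singles out a list of codewords. Most of the list is then split into sub-lists in which all pairs have nearly the same, nearly symmetric, joint type. This step rests on Ramsey's theorem and a lemma of Komlós [7], following an idea of Blinovsky [8]. Each sub-list is treated with the zero-rate analysis of Bondaschi, Guillén i Fàbregas and Dalai [9].

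We keep the lists and replace the rest. It suffices to find one good pair in every large set of codewords. After a suitable exponential reweighting of the set, two independent draws provide such a pair. The only outside tools in the proof are the basic estimates of the method of types and Carathéodory's theorem.

Section II sets up the problem, and Section III recalls the bound of [1] and related work. Section IV states the results, Section V proves the main theorem, and Section VI concludes. Three short verifications are placed in the appendix.

## II. A Formal Statement of the Problem

Let $W$ be a DMC with finite alphabets $\mathcal X$ and $\mathcal Y$. Let $q:\mathcal X\times\mathcal Y\to\mathbb R\cup\{-\infty\}$ be a decoding metric which, as in [1], satisfies

$$W(y|x)>0\ \Rightarrow\ q(x,y)>-\infty. \tag{1}$$

A codebook $\mathcal C=\{\boldsymbol x_1,\dots,\boldsymbol x_M\}\subseteq\mathcal X^n$ carries a uniformly distributed message. Given the output $\boldsymbol y$, the decoder picks uniformly among the messages $m$ that maximize $\sum_t q(x_{m,t},y_t)$. Its average error probability is $P_e(\mathcal C)$. Maximum likelihood decoding is the case $q=\log W$. Logarithms are natural.

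We write $\widehat P_{\boldsymbol x}$, $\widehat P_{\boldsymbol x\boldsymbol z}$, etc., for types and joint types, $\mathcal P_n(\mathcal X)$ for the set of $n$-types, $\mathcal T_n(P)$ for a type class, and $\|\cdot\|$ for the $\ell_1$ norm. The quantity to be bounded is

$$e_n^q(R,P,W)\triangleq\max_{\mathcal C\subseteq\mathcal T_n(P):\ |\mathcal C|\ge e^{nR}}-\frac1n\log P_e(\mathcal C).$$

The reliability function $E^q(R,W)$ is the supremum of $\liminf_n-\frac1n\log P_e(\mathcal C_n)$ over sequences of codebooks of rate at least $R$. The zero-error capacity $C_{0,q}(W)$ is the supremum of the rates attainable with $P_e=0$.

The largest advantage that a competing symbol $\tilde x$ can gain when $x$ is sent is

$$g(x,\tilde x)\triangleq\max_{y:\,W(y|x)>0}\,[q(\tilde x,y)-q(x,y)].$$

Fix a maximizer $y^*(x,\tilde x)$. If $C_{0,q}(W)=0$, then

$$g(x,\tilde x)+g(\tilde x,x)\ge0\qquad\text{for all }x,\tilde x. \tag{2}$$

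This is due to [9], and a proof is included in Appendix A. By (1) and (2), $g$ is finite.

## III. Previous Bounds and Related Results

Fix a finite alphabet $\mathcal Z$. The bound of [1] involves two sets of distributions.

- $\mathcal Q(P_{XZ})$ is the set of laws $\pi$ of triples $(X,\tilde X,Z)$ such that $(X,Z)\sim P_{XZ}$ and $X,\tilde X$ are conditionally i.i.d. given $(U,Z)$, for some $U$ taking at most $|\mathcal X|^2|\mathcal Z|+1$ values. Every such $\pi$ is symmetric in its first two arguments.
- $\mathcal E$ is the set of laws $Q$ of quadruples $(X,\tilde X,Z,Y)$ such that $W(Y|X)>0$ almost surely and $\mathbb E\,q(\tilde X,Y)\ge\mathbb E\,q(X,Y)$.

For a two-output channel $W_{YZ|X}=W\times W_{Z|XY}$, let

$$\overline E^q(R,P,W_{YZ|X})\triangleq\inf_{\substack{P_{XZ}:\,P_X=P\\ I(X;Z)\le R}}\ \sup_{\pi\in\mathcal Q(P_{XZ})}\ \min_{\substack{Q\in\mathcal E\\ Q_{X\tilde XZ}=\pi}}\Big[D(Q_{YZ|X}\|W_{YZ|X}|P)+I_Q(\tilde X;Y|X,Z)\Big], \tag{3}$$

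where an empty infimum is $+\infty$. This is the function defined in [1, Sec. IV-A]. The support condition in $\mathcal E$ only discards laws for which the divergence is infinite.

Theorem 1 of [1] concerns *balanced* pairs $(W,q)$. These are the pairs with $C_{0,q}(W)=0$ that also meet a further condition on the symbols attaining equality in (2); we shall not need that condition. The theorem states that for every $\epsilon>0$ and all sufficiently large $n$,

$$e_n^q(R,P,W)\le\overline E^q(R-\epsilon_n,P,W_{YZ|X})+\epsilon\qquad\text{for all }P\in\mathcal P_n(\mathcal X)\text{ and all }W_{Z|XY}, \tag{4}$$

where $\epsilon_n\to0$.

At rate zero, the expurgated bound [10], [11] gives $E^q(0^+,W)\ge E^q_{ex}(0^+,W)$, where

$$E^q_{ex}(0^+,W)\triangleq\sup_P\ \min_{\substack{Q_{X\tilde XY}:\ Q_{X\tilde X}=P\times P\\ \mathbb Eq(\tilde X,Y)\ge\mathbb Eq(X,Y)}}D(Q_{Y|X\tilde X}\|W|P\times P). \tag{5}$$

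Berlekamp proved equality for maximum likelihood decoding by recursively splitting and concatenating codes [2]. In [9], equality was extended to balanced pairs.

Our key step, Lemma 2, has two kinds of antecedents. Its qualitative content, without the auxiliary sequence, is the generalized Plotkin bound of Wang, Budkuley, Bogdanov and Jaggi [12] (see also [13]), which was proved by Ramsey theory. Its proof uses the principle that giving up a little entropy removes correlations. This principle underlies the wringing technique of Dueck and Ahlswede [14] and correlation rounding [15]. The closest form is Eldan's decomposition of a measure into tilted measures of small average covariance [16]. We need only one tilt, and we obtain it by maximizing a free energy of the kind familiar from the Curie–Weiss model.

## IV. Main Results

### A. The Main Theorem

It is easier to prove a bound in which $W_{Z|XY}$ does not appear. Define

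$$F(Q)\triangleq D(Q_{Y|X}\|W|Q_X)+I_Q(\tilde X;Y|X,Z),$$

$$E_*(P_{XZ})\triangleq\sup_{\pi\in\mathcal Q(P_{XZ})}\ \min_{\substack{Q\in\mathcal E\\ Q_{X\tilde XZ}=\pi}}F(Q),\qquad E_*^q(R,P,W)\triangleq\inf_{\substack{P_{XZ}:\,P_X=P\\ I(X;Z)\le R}}E_*(P_{XZ}). \tag{6}$$

The objective $F$ occurs in [1] in the approximating function $E^q_{orth}$, which is (6) with $U$ held constant. Since $D(Q_{Y|X}\|W|P)\le D(Q_{YZ|X}\|W_{YZ|X}|P)$, we have

$$E_*^q(R,P,W)\le\overline E^q(R,P,W_{YZ|X})\qquad\text{for every }W_{Z|XY}. \tag{7}$$

**Theorem 1.** *Suppose that $C_{0,q}(W)=0$ and $|\mathcal Z|<\infty$. There is a constant $c=c(W,q,|\mathcal Z|)$ such that for all $n$, all real $L\in[4,n]$, all $R$ and all $P\in\mathcal P_n(\mathcal X)$,*

$$e_n^q(R,P,W)\le E_*^q\Big(R-\frac{L+c\log n}{n},\,P,\,W\Big)+c\,\frac{\log L}{\sqrt L}. \tag{8}$$

*In particular, (4) holds with $\epsilon_n=(c+1)\frac{\log n}{n}$ for all $n\ge n_0(W,q,|\mathcal Z|,\epsilon)$, whether or not $(W,q)$ is balanced.*

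The last assertion follows from (7) and (8) with $L=\log n$. The choice $L=n^{2/3}$ makes both corrections in (8) of order at most $n^{-1/3}\log n$.

**Proof Outline:** Each $\boldsymbol z\in\mathcal Z^n$ determines a list, namely the codewords that have a prescribed joint type with $\boldsymbol z$. Any $2e^L$ members of a list include two whose joint type with $\boldsymbol z$ is close to some $\pi\in\mathcal Q(P_{XZ})$. By (2), one of the two can be mistaken for the other, through an output whose joint type is close to the minimizer in (6). So all but $2e^L$ members of each list are confusable in this way. The rate constraint makes the average list at least twice that long, and counting the resulting outputs gives (8).

### B. A Comparison to Previous Results

From [1] and [6] we retain the lists, the estimate of their size, and the use of Carathéodory's theorem. The other parts of the proof in [1] change as follows.

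- Lemma 2 replaces Ramsey's theorem, Komlós's lemma and the partition into sub-lists.
- Lemma 3 replaces the dual form and the estimates imported from [9]. Those estimates are where balancedness was used.
- By (7), uniformity in $W_{Z|XY}$ is automatic, so the auxiliary channel need not be perturbed.
- Continuity is needed only for the explicit function $F$, and not for an optimized exponent.

Removing balancedness extends the zero-rate theorem of [9]. To our knowledge, the unbalanced case of the following statement is new. It is proved in Appendix C.

**Corollary 1.** *If $C_{0,q}(W)=0$, then $E^q(0^+,W)=E^q_{ex}(0^+,W)$.*

## V. Proof of Theorem 1

Constants in $O(\cdot)$ depend only on $W$, $q$ and $|\mathcal Z|$. Put $k=|\mathcal X|^2|\mathcal Y||\mathcal Z|$. We use three standard facts about distributions on at most $k$ points [3, Ch. 2].

- **Counting.** There are at most $(n+1)^k$ $n$-types. For a joint $n$-type of $(A,B)$, let $N_{A|B}$ be the number of $A$-sequences having that joint type with a given $B$-sequence of the right type. Then $(n+1)^{-k}e^{nH(A|B)}\le N_{A|B}\le e^{nH(A|B)}$. When there is no conditioning we write $N_A$.
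- **Continuity.** If $\|Q-Q'\|=\eta\le\frac12$, then $|H(Q)-H(Q')|\le\eta\log(k/\eta)$. Entropies are bounded, so for any $r\ge2$ a perturbation of size $O(1/r)$ changes each of them by $O((\log r)/r)$.
- **Rounding.** If $\sigma$ is an $n$-type and $V$ is a channel, the entries of $\sigma\times V$ can be rounded up or down to multiples of $1/n$ so as to give an $n$-type with marginal $\sigma$. This type is within $k/n$ of $\sigma\times V$, and zero entries remain zero.

Call $y$ *admissible* for $(x,\tilde x)$ if $W(y|x)>0$ and $q(\tilde x,y)>-\infty$. In that case $\Delta(x,\tilde x,y)\triangleq q(\tilde x,y)-q(x,y)$ is finite. The symbol $y^*(x,\tilde x)$ is admissible because $g$ is finite. By (1), $\mathcal E$ consists of the laws under which $Y$ is almost surely admissible and $\mathbb E\Delta\ge0$, so $\mathcal E$ is compact. On $\mathcal E$, writing $I(Y;Z|X)$ in two ways gives

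$$F(Q)=-\mathbb E\log W(Y|X)-H(Z|X)-H(Y|X,\tilde X,Z)+H(Z|X,Y). \tag{9}$$

Hence the continuity estimate applies to $F$ on $\mathcal E$. The minimum in (6) is therefore attained. Its domain is nonempty, since $Y=y^*(X,\tilde X)$ is feasible by (2) and the symmetry of $\pi$.

Two routine properties of $\mathcal Q$ are checked in Appendix B.

**Lemma 1.** *(a) Allowing $U$ to range over any finite set does not enlarge $\mathcal Q(P_{XZ})$. (b) Every element of $\mathcal Q(P'_{XZ})$ is within $3\|P_{XZ}-P'_{XZ}\|$ of an element of $\mathcal Q(P_{XZ})$.*

### A. Finding a Pair

**Lemma 2.** *Let $L>0$ and $N\ge2e^L$. Suppose that $\boldsymbol x_1,\dots,\boldsymbol x_N\in\mathcal X^n$ all have joint type $\widehat P_{XZ}$ with $\boldsymbol z$. Then there are $i\ne j$ and $\pi\in\mathcal Q(\widehat P_{XZ})$ such that*

$$\|\widehat P_{\boldsymbol x_i\boldsymbol x_j\boldsymbol z}-\pi\|\le\frac{4|\mathcal X|^2|\mathcal Z|}{\sqrt L}.$$

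*Proof.* Represent $\boldsymbol x_i$ by the Euclidean unit vector $v_i\in\mathbb R^{n|\mathcal X|}$ with entries $v_i(t,x)=n^{-1/2}\,\mathbb 1\{x_{i,t}=x\}$. The smooth function

$$\Phi(\theta)=\log\sum_{i=1}^Ne^{\langle\theta,v_i\rangle}-\frac{\|\theta\|_2^2}{2L}$$

tends to $-\infty$ as $\|\theta\|_2\to\infty$, so it has a maximizer $\theta$. Let $J,J'$ be independent indices with law $\nu(i)\propto e^{\langle\theta,v_i\rangle}$, and put $\bar v=\mathbb Ev_J$. The conditions $\nabla\Phi(\theta)=0$ and $\nabla^2\Phi(\theta)\preceq0$ read

$$\theta=L\bar v,\qquad \operatorname{Cov}(v_J)\preceq\frac1L\,\mathrm{Id}. \tag{10}$$

The first condition gives $0\le\langle\theta,v_i\rangle\le L$ for every $i$. Hence $\nu(i)\le e^L/N\le\frac12$, and so $\Pr(J\ne J')\ge\frac12$. The second condition gives

$$\mathbb E\,|\langle h,v_J-\bar v\rangle|\le\frac1{\sqrt L}\qquad\text{whenever }\|h\|_2\le1. \tag{11}$$

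Let $U$ be uniform on $\{1,\dots,n\}$ and independent of $(J,J')$, and let $\pi$ be the law of $(x_{J,U},x_{J',U},z_U)$. The first two components are i.i.d. given $U$, and $(x_{J,U},z_U)\sim\widehat P_{XZ}$. Thus $\pi\in\mathcal Q(\widehat P_{XZ})$ by Lemma 1(a).

Fix $(x,\tilde x,z)$ and consider the bilinear form $B(v,v')=\sum_{t:\,z_t=z}v(t,x)\,v'(t,\tilde x)$. It satisfies

$$B(v_i,v_j)=\widehat P_{\boldsymbol x_i\boldsymbol x_j\boldsymbol z}(x,\tilde x,z),\qquad B(\bar v,\bar v)=\pi(x,\tilde x,z),\qquad |B(v,v')|\le\|v\|_2\|v'\|_2.$$

Now write

$$B(v_J,v_{J'})-B(\bar v,\bar v)=B(v_J-\bar v,\,v_{J'})+B(\bar v,\,v_{J'}-\bar v).$$

By (11), each term on the right has expected absolute value at most $1/\sqrt L$; for the first term, condition on $J'$. Summing over $(x,\tilde x,z)$ gives

$$\mathbb E\,\|\widehat P_{\boldsymbol x_J\boldsymbol x_{J'}\boldsymbol z}-\pi\|\le\frac{2|\mathcal X|^2|\mathcal Z|}{\sqrt L}.$$

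Conditioning on $J\ne J'$ at most doubles this expectation, so some pair $i\ne j$ is as required. ∎

### B. Turning a Pair into an Error

**Lemma 3.** *Let $Q\in\mathcal E$. Suppose that $\|\widehat P_{\boldsymbol x\tilde{\boldsymbol x}\boldsymbol z}-Q_{X\tilde XZ}\|\le\delta$ and $\sum_tg(x_t,\tilde x_t)\ge0$. Then there is $\boldsymbol y\in\mathcal Y^n$ such that $\widehat P_{\boldsymbol x\tilde{\boldsymbol x}\boldsymbol z\boldsymbol y}\in\mathcal E$ and $\|\widehat P_{\boldsymbol x\tilde{\boldsymbol x}\boldsymbol z\boldsymbol y}-Q\|=O(\delta+1/n)$.*

*Proof.* The alphabets are finite, so there are constants $\Gamma,\gamma>0$, depending only on $W$ and $q$, such that every admissible triple has $|\Delta|\le\Gamma$ and either $\Delta=g$ or $\Delta\le g-\gamma$.

Let $V=Q_{Y|X\tilde XZ}$, taken to be the point mass at $y^*$ wherever it is undefined. Rounding $\widehat P_{\boldsymbol x\tilde{\boldsymbol x}\boldsymbol z}\times V$ gives a sequence $\boldsymbol y$, admissible in every coordinate, with $\|\widehat P_{\boldsymbol x\tilde{\boldsymbol x}\boldsymbol z\boldsymbol y}-Q\|\le\delta+k/n$. Since $\mathbb E_Q\Delta\ge0$,

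$$S\triangleq\sum_t\Delta(x_t,\tilde x_t,y_t)\ge-\Gamma(n\delta+k).$$

As long as $S<0$, some coordinate has $\Delta(x_t,\tilde x_t,y_t)<g(x_t,\tilde x_t)$, because $\sum_tg(x_t,\tilde x_t)\ge0$. Replace that $y_t$ by $y^*(x_t,\tilde x_t)$. This raises $S$ by at least $\gamma$ and moves the joint type by $2/n$. After at most $1+\Gamma(n\delta+k)/\gamma$ replacements we have $S\ge0$, which means that the joint type lies in $\mathcal E$. ∎

### C. Most List Members Are Confusable

Fix a codebook $\mathcal C\subseteq\mathcal T_n(P)$ of size $M\ge e^{nR}$, and any $P_{XZ}$ with $P_X=P$ whose mutual information satisfies

$$I(P_{XZ})\le R-\frac{L+c\log n}{n}. \tag{12}$$

It suffices to show that, when $c$ is large enough, $-\frac1n\log P_e(\mathcal C)\le E_*(P_{XZ})+O((\log L)/\sqrt L)$, with an implied constant that does not depend on $c$.

Round $P_{XZ}$ to an $n$-type $\widehat P_{XZ}$ with marginal $P$, and let

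$$\mathcal A=\{(m,\boldsymbol z):\ \widehat P_{\boldsymbol x_m\boldsymbol z}=\widehat P_{XZ}\},\qquad\text{so that }|\mathcal A|=MN_{Z|X}.$$

Call $(m,\boldsymbol z)\in\mathcal A$ *confusable* if there are $\tilde m\ne m$ and $\boldsymbol y$ such that the joint type $\widehat Q$ of $(\boldsymbol x_m,\boldsymbol x_{\tilde m},\boldsymbol z,\boldsymbol y)$ satisfies

$$\widehat Q\in\mathcal E,\qquad F(\widehat Q)\le E_*(P_{XZ})+c_1\frac{\log L}{\sqrt L}. \tag{13}$$

Here $c_1=c_1(W,q,|\mathcal Z|)$ is the constant produced in the next paragraph.

Fix $\boldsymbol z$, and take any set of at least $2e^L$ messages $m$ with $(m,\boldsymbol z)\in\mathcal A$. By Lemma 2, Lemma 1(b) and $1/n\le1/\sqrt L$, this set contains $m\ne\tilde m$ such that

$$\|\widehat P_{\boldsymbol x_m\boldsymbol x_{\tilde m}\boldsymbol z}-\pi\|=O(1/\sqrt L)\qquad\text{for some }\pi\in\mathcal Q(P_{XZ}).$$

Since $\pi$ is symmetric, this remains true if $m$ and $\tilde m$ are exchanged. By (2), we may therefore order them so that $\sum_tg(x_{m,t},x_{\tilde m,t})\ge0$. Let $Q$ attain the minimum in (6) for $\pi$, so that $F(Q)\le E_*(P_{XZ})$. Lemma 3 gives a $\boldsymbol y$ for which the joint type $\widehat Q$ lies in $\mathcal E$ and is within $O(1/\sqrt L)$ of $Q$. By the continuity of $F$, (13) holds for a suitable $c_1$. So $(m,\boldsymbol z)$ is confusable.

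It follows that each $\boldsymbol z$ occurs in fewer than $2e^L$ pairs of $\mathcal A$ that are not confusable. Exactly $N_Z$ sequences $\boldsymbol z$ occur in $\mathcal A$. Moreover, $nI(\widehat P_{XZ})\le nI(P_{XZ})+O(\log n)$ by continuity, so (12) gives

$$\frac{|\mathcal A|}{N_Z}\ge(n+1)^{-k}e^{n[R-I(\widehat P_{XZ})]}\ge e^{L+c\log n-O(\log n)}\ge4e^L$$

when $c$ is large enough. Hence at least half of the pairs in $\mathcal A$ are confusable. By the pigeonhole principle, a single type $\widehat Q$ satisfying (13) serves for at least $\frac12(n+1)^{-k}MN_{Z|X}$ of them.

### D. Counting the Errors

From now on, the numbers $N_{\cdot|\cdot}$ refer to this type $\widehat Q$, whose $(X,Z)$-marginal is $\widehat P_{XZ}$. Let $\mathcal D$ be the set of pairs $(m,\boldsymbol y)$ such that $\widehat P_{\boldsymbol x_m\boldsymbol y}=\widehat Q_{XY}$ and, on $\boldsymbol y$, some other message has a metric at least as large as that of $m$.

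Count the triples $(m,\boldsymbol z,\boldsymbol y)$ with $(m,\boldsymbol y)\in\mathcal D$ and $\widehat P_{\boldsymbol x_m\boldsymbol z\boldsymbol y}=\widehat Q_{XZY}$. There are exactly $|\mathcal D|\,N_{Z|XY}$ of them. On the other hand, take a pair $(m,\boldsymbol z)$ served by $\widehat Q$, and fix its competitor $\tilde m$. There are $N_{Y|X\tilde XZ}$ sequences $\boldsymbol y$ that complete $(\boldsymbol x_m,\boldsymbol x_{\tilde m},\boldsymbol z)$ to the type $\widehat Q$. Each of them gives one of the triples, because $\widehat Q\in\mathcal E$. Therefore

$$|\mathcal D|\,N_{Z|XY}\ge\tfrac12(n+1)^{-k}\,M\,N_{Z|X}\,N_{Y|X\tilde XZ}. \tag{14}$$

For $(m,\boldsymbol y)\in\mathcal D$ we have $W^n(\boldsymbol y|\boldsymbol x_m)=\exp\{n\,\mathbb E_{\widehat Q}\log W(Y|X)\}$. If $m$ is sent and $\boldsymbol y$ is received, the decoder errs with probability at least $\frac12$. Combining (14), the counting estimates and (9), we obtain

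$$P_e(\mathcal C)\ge\frac{|\mathcal D|}{2M}\,e^{n\mathbb E_{\widehat Q}\log W(Y|X)}\ge\tfrac14(n+1)^{-3k}e^{-nF(\widehat Q)}.$$

Finally, (13) and $(\log n)/n\le1/\sqrt n\le1/\sqrt L$ give

$$-\frac1n\log P_e(\mathcal C)\le E_*(P_{XZ})+O\Big(\frac{\log L}{\sqrt L}\Big).$$

This proves (8), and with it Theorem 1. ∎

## VI. Concluding Remarks

The main obstacle in low-rate converse proofs is that the joint type of two codewords can be far from symmetric, although its average over the code is symmetric. The proofs in [1], [5], [9] overcome it by passing to a subcode in which all pairs look alike. Here the code is reweighted instead, and the covariance bound in (10) keeps a random pair close to the average.

The argument yields the exponent $E_*^q$, which by (7) is at most $\inf_{W_{Z|XY}}\overline E^q$. We have not determined whether this inequality can be strict.

## Appendix

### A. Proof of (2)

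Suppose that $g(a,b)+g(b,a)<0$. Then $a\ne b$, since $g(a,a)=0$. Use as codewords all concatenations of the blocks $ab$ and $ba$, with one fixed symbol appended when $n$ is odd. Consider any output of positive probability. In each block where a competitor differs from the transmitted word, its metric minus that of the transmitted word is at most $g(a,b)+g(b,a)<0$. So no error occurs, and $C_{0,q}(W)\ge\frac12\log2$.

### B. Proof of Lemma 1

(a) For any finite $U$, the law $\pi$ is a convex combination of laws of the form $p(x)p(\tilde x)\mathbb 1\{z=z_0\}$. These lie in an affine space of dimension $|\mathcal X|^2|\mathcal Z|-1$. By Carathéodory's theorem, at most $|\mathcal X|^2|\mathcal Z|$ of them suffice. Take their index as the new $U$.

(b) For a nonnegative vector $p$ on $\mathcal X$, put $\psi(p)=p\otimes p/\|p\|$, with $\psi(0)=0$. For nonzero $p,p'$,

$$\|\psi(p)-\psi(p')\|\le\|p-p'\|+\|p'\|\,\Big\|\frac p{\|p\|}-\frac{p'}{\|p'\|}\Big\|\le2\|p-p'\|+\big|\|p\|-\|p'\|\big|\le3\|p-p'\|.$$

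The final bound is immediate if one of the vectors is zero. The element of $\mathcal Q(P_{XZ})$ determined by a channel $P_{U|XZ}$ is

$$\pi(\cdot,\cdot,z)=\sum_u\psi\big(P_{XZ}(\cdot,z)\,P_{U|XZ}(u|\cdot,z)\big).$$

Given $\pi'\in\mathcal Q(P'_{XZ})$, keep its channel $P_{U|XZ}$, defined arbitrarily where $P'_{XZ}$ vanishes, and use it with $P_{XZ}$ to form $\pi$. Summing the bound on $\psi$ over $(z,u)$ gives $\|\pi-\pi'\|\le3\|P_{XZ}-P'_{XZ}\|$.

### C. Proof of Corollary 1

Take $|\mathcal Z|=1$. Then $F(Q)=D(Q\|Q_{X\tilde X}\times W)$ is convex on the convex set $\mathcal E$, and each $\pi\in\mathcal Q(P)$ is a mixture of products $p_u\times p_u$. Mix the minimizers in (5) for these products with the same weights. The result is feasible for $\pi$, so $E_*^q(R,P,W)\le E^q_{ex}(0^+,W)$ for all $P$ and all $R\ge0$.

Every codebook $\mathcal C$ has a constant composition subcode $\mathcal C'$ containing at least a fraction $(n+1)^{-|\mathcal X|}$ of its words. Deleting competitors does not increase the error probability of a remaining word, so $P_e(\mathcal C)\ge(n+1)^{-|\mathcal X|}P_e(\mathcal C')$. Applying Theorem 1 to $\mathcal C'$ with $L=\log n$ gives $E^q(R,W)\le E^q_{ex}(0^+,W)$ for every $R>0$. The reverse inequality at $R=0^+$ is the expurgated bound recalled in Section III.
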